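# A short proof of global existence, blow-up and the attractor for the two-layer energy balance model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cannarsa, Lucarini, Martinez, Urbani and Vancostenoble proved that the diffusive two-layer energy balance model has global bounded solutions and a global attractor when the absorptivity $\varepsilon$ is below $2$, and that blow-up occurs when $\varepsilon>2$. We give a short self-contained proof. For $\varepsilon<2$, one explicit supersolution lies above all solutions. Duhamel's formula then maps the whole phase space into a compact set, which gives global existence and the attractor together. For $\varepsilon>2$, blow-up follows by integrating a weighted sum of the two equations.

## 1. Introduction

### The model

Let $I=(-1,1)$, $\rho(x)=1-x^2$ and $H=L^2(I)$. Among the locally absolutely continuous functions $f\in H$, define

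$$V=\{f:\sqrt\rho\,f'\in H\},\qquad \|f\|_V^2=\int_I \big(f^2+\rho f'^2\big),$$

$$D(A)=\{f:\rho f'\in H^1_0(I)\},\qquad Af=(\rho f')'.$$

The Hilbert space $V$ contains unbounded functions. We use the same symbols for spaces of pairs of functions. Inequalities between pairs are componentwise, and $V_+$ is the cone of nonnegative pairs in $V$.

The atmospheric and surface temperatures $T=(T_1,T_2)$ satisfy

$$\partial_tT=LT+F(t,x,T),\qquad T(0)=T^0,\tag{1}$$

where $L=\operatorname{diag}(\kappa_1A,\kappa_2A)$ and

$$
\begin{aligned}
\gamma_1F_1(t,x,y)&=\lambda(y_2-y_1)-2\varepsilon\sigma|y_1|^3y_1+\varepsilon\sigma|y_2|^3y_2+r(t)q(x)\beta_1(y_1),\\
\gamma_2F_2(t,x,y)&=\lambda(y_1-y_2)+\varepsilon\sigma|y_1|^3y_1-\sigma|y_2|^3y_2+r(t)q(x)\beta_2(y_2).
\end{aligned}
$$

Throughout, $\gamma_i,\kappa_i,\sigma,\varepsilon>0$, $\lambda\ge0$ and $0\le q\in L^\infty(I)$. The functions $r,\beta_1,\beta_2$ are nonnegative, bounded and Lipschitz. We often omit the arguments $t,x$ of $F$. As in [1], a (mild) *solution* is a continuous $V$-valued function satisfying

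$$T(t)=e^{tL}T^0+\int_0^te^{(t-s)L}F(s,\cdot,T(s))\,ds.\tag{2}$$

**Theorem.** *For each $T^0\in V_+$, problem (1) has a unique maximal solution, defined on an interval $[0,t^*)$. It is nonnegative. If $t^*<\infty$, then $\|T(t)\|_V\to\infty$ as $t\uparrow t^*$.*

**(a) Global existence.** *If $\varepsilon<2$, then $t^*=\infty$. There is a constant $C$, independent of $T^0$, such that*
$$0\le T_i(t,x)\le C(1+t^{-1/3})\qquad(t>0,\ x\in\bar I,\ i=1,2).$$

**(b) Attractor.** *Let $\varepsilon<2$, let $r$ be constant, and write $S(t)T^0=T(t)$. There is a nonempty, compact, connected set $K\subset V_+$ such that $S(t)K=K$ for all $t\ge0$ and*
$$\sup_{f\in V_+}\operatorname{dist}_V(S(t)f,K)\longrightarrow0\qquad(t\to\infty).$$

**(c) Blow-up.** *If $\varepsilon>2$, then $t^*<\infty$ whenever $\int_I(T^0_1+T^0_2)$ is large enough. If also $\lambda=0$ and $rq\beta_2(0)\not\equiv0$, then $t^*<\infty$ for every $T^0\in V_+$.*

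### Previous results

Hetzer and Schmidt [3, 4] proved global existence and constructed attractors for climate systems of this kind. As explained in [1], their results require $\varepsilon<1$ and do not cover unbounded data in $V$. A related ocean–atmosphere model is studied in [5]. The threshold $\varepsilon=2$ was found for the spatially homogeneous system in [2].

The best previous result for (1), and the only proof in the full range that I know, is due to Cannarsa, Lucarini, Martinez, Urbani and Vancostenoble [1]. Parts (a), (b) and (c) contain their Theorems 2.16, 5.5 and 2.17, respectively.

### What is new

The main contribution is a simpler proof. The argument in [1] passes from bounded sets of $V$ to bounded sets of $D(A)$, then to an absorbing set in $L^\infty$, then to one in $V$, and finally back to $D(A)$. Here a bound independent of the data replaces that chain.

| Used in [1] | Used here |
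|---|---|
| ODE theory from [2]: invariant rectangles, finiteness of the set of equilibria, convergence of all orbits | Identity (9) and the function $w_0+(3ct)^{-1/3}$ |
| Energy estimates in $V$, maximal $L^6$ regularity, and a time-weighted bootstrap into $D(A)$ | The Duhamel estimate (6) |
| Two Hardy inequalities, to control the supremum norm | Cauchy–Schwarz on a Legendre series |
| Comparison for regular data, followed by approximation | One Gronwall argument, valid directly for data in $V$ |
| The ODE blow-up theorem of [2] | Identity (9) and Jensen's inequality |

The conclusions are also stronger:

- The bound in (a) does not depend on the initial datum.
- The attractor attracts all of $V_+$ uniformly, not only its bounded subsets, and the hypothesis $\beta_1=0$ of [1] is removed.
- The last statement of (c) holds for all data in $V_+$, not only those in $D(A)$.
- Solutions are global at the critical value $\varepsilon=2$ (Section 5).

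No result of [1] or [2] is used. Apart from basic analysis, the proof needs only three classical facts about Legendre polynomials, stated in Section 2.

The techniques themselves are known. The direction of our supersolution comes from the invariant rectangles of [2]. Bounding all solutions by an ODE solution that starts at infinity is classical for scalar equations with absorption; see [9]. The local theory follows Henry [6]. The comparison argument is Stampacchia's truncation method, also used in [1]; see [13] for systems. The averaging argument for blow-up is Kaplan's [7], and the attractor is the usual $\omega$-limit set [12].

Constants $c,C>0$ may change from one argument to the next. They do not depend on the solution unless we say so.

## 2. The local theory

Let $P_n$ be the Legendre polynomials. Put $p_n=(n+\frac12)^{1/2}P_n$ and $\nu_n=n(n+1)$. We use the following facts [11]:

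- $(p_n)_{n\ge0}$ is an orthonormal basis of $H$;
- $(\rho p_n')'=-\nu_np_n$;
- $|P_n|\le1$ on $\bar I$.

Write $f_n=\int_I fp_n$. For $\alpha\ge 0$, let $X^\alpha$ be the space of $f\in H$ with

$$\|f\|_\alpha^2:=\sum_n(1+\nu_n)^\alpha f_n^2<\infty .$$

Thus $\|\cdot\|_0$ is the norm of $H$, whose inner product we write $(\cdot,\cdot)$. The supremum norm is $\|\cdot\|_\infty$.

**Lemma 1.**

1. *Every $f\in V$ satisfies $|f(x)|\le C\ell(x)\|f\|_V$, where $\ell(x)=1+|\operatorname{artanh}x|^{1/2}$.*
2. *$V=X^1$ with equal norms, $D(A)=X^2$, and $(Af,g)=-\int_I\rho f'g'$ for $f\in D(A)$, $g\in V$.*
3. *$X^{3/2}$ embeds continuously in $C(\bar I)$ and compactly in $V$.*

*Proof.* 1. Cauchy–Schwarz gives $|f(x)-f(0)|\le|\operatorname{artanh}x|^{1/2}\|f\|_V$. Taking $L^2$ norms gives $|f(0)|\le C\|f\|_V$.

2. Let $f\in V$. By part 1, $\rho f\to0$ at $\pm1$, so integration by parts gives $\int\rho f'p_n'=\nu_nf_n$. In particular, the functions $\nu_n^{-1/2}p_n'$, $n\ge1$, are orthonormal in $L^2(\rho\,dx)$. They span the polynomials, so they form a basis. By Parseval's identity,
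$$\int_I\rho f'g'=\sum_n\nu_nf_ng_n\qquad(f,g\in V).$$
So $V$ is isometrically contained in $X^1$. It is complete and contains the polynomials, hence equals $X^1$.

If $f\in D(A)$, then $|\rho f'|\le C\rho^{1/2}\|Af\|_0$ by Cauchy–Schwarz. Hence $f\in V$ and $(Af)_n=-\int\rho f'p_n'=-\nu_nf_n$. This gives $f\in X^2$ and the formula for $(Af,g)$. Conversely, let $f\in X^2$. Its partial sums $g_N$ converge to $f$ in $V$, and $\rho g_N'$ is Cauchy in $H_0^1$. So $f\in D(A)$.

3. By Cauchy–Schwarz,
$$\sum_n|f_n|\,\|p_n\|_\infty\le\|f\|_{3/2}\Big(\sum_n\frac{n+\frac12}{(1+\nu_n)^{3/2}}\Big)^{1/2}\le C\|f\|_{3/2}.$$
The embedding in $X^1$ is compact because $\nu_n\to\infty$. ∎

The operator $e^{tL}$ multiplies the $n$th coefficient of the $i$th component by $e^{-\kappa_i\nu_nt}$. It therefore defines a strongly continuous contraction semigroup on each $X^\alpha$, and

$$\|e^{tL}f\|_\alpha\le Ct^{-(\alpha-j)/2}\|f\|_j\qquad(0<t\le1,\ 0\le j\le\alpha\le2).\tag{3}$$

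Uniformly in $t$ and $x$, the nonlinearity satisfies

$$|F(0)|\le C,\qquad |F(y)-F(z)|\le C(1+|y|+|z|)^3|y-z|.\tag{4}$$

Since $\ell^4\in L^2(I)$, Lemma 1 gives

$$\|F(f)-F(g)\|_0\le C(1+\|f\|_1+\|g\|_1)^3\|f-g\|_1\qquad(f,g\in V).\tag{5}$$

**Lemma 2.** *Every $T^0\in V$ has a unique maximal solution, defined on $[0,t^*)$. If $t^*<\infty$, then $\|T(t)\|_1\to\infty$ as $t\uparrow t^*$. For fixed $t<t^*$, the value $T(t)\in V$ depends continuously on $T^0\in V$.*

*For $\tau<t^*$, the solution belongs to $H^1(0,\tau;H)\cap L^2(0,\tau;D(A))$ and satisfies (1) almost everywhere. For $j\in\{0,1\}$ and $0\le s<t<t^*$ with $t-s\le1$,*

$$\|T(t)\|_{3/2}\le C(t-s)^{\frac j2-\frac34}\|T(s)\|_j+C\sup_{[s,t]}\|F(T)\|_0.\tag{6}$$

*In particular, $T(t)\in C(\bar I)$ for $0<t<t^*$, and*

$$\sup_{0<t\le\tau}t^{1/4}\|T(t)\|_\infty<\infty\qquad(\tau<t^*).\tag{7}$$

*Proof.* For $h\le1$, the map $g\mapsto\int_0^te^{(t-s)L}g(s)\,ds$ sends $C([0,h];H)$ to $C([0,h];V)$ with norm at most $Ch^{1/2}$, by (3). Suppose $\|T^0\|_1\le R$. By (4) and (5), the right side of (2) is a $\frac12$-contraction of the closed ball of radius $R+1$ in $C([0,h];V)$, for some $h=h(R)>0$. The same $h$ works for every initial time. This gives existence, uniqueness and Lipschitz dependence on the data for a short time. Iterating gives the first three assertions.

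Let $a(t)$ and $g(t)$ be the $n$th coefficients of $T_i$ and $F_i(T)$, and put $k=\kappa_i\nu_n$. By (2), $a'+ka=g$. Squaring and integrating gives
$$\int_0^\tau(a'^2+k^2a^2)\,dt\le k\,a(0)^2+\int_0^\tau g^2\,dt .$$
Summing over $n$ and $i$ gives the stated regularity, and hence (1).

For (6), write (2) with initial time $s$, apply (3) with $\alpha=\frac32$, and use $\int_0^1\theta^{-3/4}d\theta<\infty$. For (7), take $j=1$ and $s=\max(0,t-1)$ in (6), and use Lemma 1. ∎

## 3. Comparison

A *subsolution* on $[t_0,t_1]$ is a function $Y\in H^1(t_0,t_1;H)\cap L^2(t_0,t_1;D(A))$ such that

$$\int_{t_0}^{t_1}\|Y\|_\infty^3\,dt<\infty\qquad\text{and}\qquad \partial_tY\le LY+F(Y)\ \text{ a.e.}\tag{8}$$

A *supersolution* is defined by reversing the differential inequality. Since $t^{-3/4}$ is integrable at $0$, Lemma 2 shows that every solution is both, even when $t_0=0$ and $T^0$ is unbounded.

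**Lemma 3.** *If $Y$ is a subsolution, $Z$ is a supersolution and $Y(t_0)\le Z(t_0)$, then $Y\le Z$ on $[t_0,t_1]$.*

*Proof.* Let $W=(Y-Z)^+$, componentwise. For almost every $t$ we have $W\in V$ and $\partial_xW_i=\mathbf 1_{\{W_i>0\}}\partial_x(Y_i-Z_i)$. By Lemma 1,
$$(L(Y-Z),W)=-\sum_i\kappa_i\int_I\rho\,|\partial_xW_i|^2\le0 .$$

Each $F_i$ is nondecreasing in the other component $y_{3-i}$. Where $W_i>0$, the vectors $Y\le Z+W$ have the same $i$th component, so $F_i(Y)\le F_i(Z+W)$ there.

The functional $f\mapsto\frac12\|f^+\|_0^2$ is $C^1$ on $H$, with gradient $f^+$. The chain rule and (4) therefore give
$$\frac12\frac d{dt}\|W\|_0^2\le\big(F(Z+W)-F(Z),W\big)\le C\big(1+\|Y\|_\infty+\|Z\|_\infty\big)^3\|W\|_0^2 .$$
The coefficient is integrable by (8), and $W(t_0)=0$. Gronwall's lemma gives $W=0$. ∎

## 4. Proof of the Theorem

Since $F(0)\ge0$, the zero function is a subsolution. So $T^0\ge0$ implies $T\ge0$. With Lemma 2, this proves the opening assertions.

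The rest depends on one identity for the symmetric matrix of coefficients of the quartic terms. With $b=1+\varepsilon/2$,

$$\sigma\begin{pmatrix}-2\varepsilon&\varepsilon\\ \varepsilon&-1\end{pmatrix}\begin{pmatrix}1\\ b\end{pmatrix}=\frac{\sigma(\varepsilon-2)}2\begin{pmatrix}\varepsilon\\1\end{pmatrix}.\tag{9}$$

Put $\xi=(1,b^{1/4})$. By (9), for real $w\ge1$ and uniformly in $t,x$,

$$F(w\xi)=\frac{\sigma(\varepsilon-2)}2\Big(\frac\varepsilon{\gamma_1},\frac1{\gamma_2}\Big)w^4+O(w).\tag{10}$$

### (a) Global existence

Let $\varepsilon<2$. By (10), there are $c>0$ and $w_0\ge1$ such that $F(w\xi)\le-cw^4\xi$ for all $w\ge w_0$. Set
$$w(t)=w_0+(3ct)^{-1/3}.$$
Then $w'=-c(w-w_0)^4\ge-cw^4$. Hence $w(t)\xi$, which does not depend on $x$, is a supersolution on every compact subinterval of $(0,\infty)$.

By (7), $\|T(t)\|_\infty=O(t^{-1/4})$ as $t\downarrow0$, while $w(t)\ge(3ct)^{-1/3}$. So $T(t_0)\le w(t_0)\xi$ for all sufficiently small $t_0>0$. Lemma 3 gives

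$$T(t,x)\le\big(w_0+(3ct)^{-1/3}\big)\xi\qquad(0<t<t^*,\ x\in\bar I).\tag{11}$$

Together with $T\ge0$, this is the bound claimed in (a).

Fix $\delta\in(0,1]$. On $[\delta,t^*)$, both $\|T\|_0$ and $\|F(T)\|_0$ are now bounded independently of $T^0$. Applying (6) with $j=0$ and $s=t-\delta$ gives

$$\|T(t)\|_{3/2}\le R_\delta\qquad(2\delta\le t<t^*),\tag{12}$$

with $R_\delta$ independent of $T^0\in V_+$. Choosing $2\delta<t^*$, we see that $\|T(t)\|_V$ stays bounded as $t\uparrow t^*$. So $t^*=\infty$. ∎

### (b) The attractor

By Lemma 2 and (a), the $S(t)$ form a semigroup of continuous maps of $V_+$ into itself. For $t>0$, let $K_t\subset V_+$ be the closure of $S(t)V_+$ in $V$. It is compact by (12) and Lemma 1. It is connected because $V_+$ is convex. The sets $K_t$ decrease as $t$ increases, so
$$K=\bigcap_{t>0}K_t$$
is nonempty, compact and connected.

For $\eta>0$, the compact sets $\{f\in K_t:\operatorname{dist}_V(f,K)\ge\eta\}$ are nested and have empty intersection. They are therefore empty for large $t$, which is the attraction property.

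By continuity and compactness, $S(s)K_t=K_{t+s}$. Hence $S(s)K\subset K$. Conversely, for $f\in K$, the sets $\{g\in K_t:S(s)g=f\}$ are nonempty, compact and nested. A common point $g$ lies in $K$ and satisfies $S(s)g=f$. So $S(s)K=K$. ∎

### (c) Blow-up

Let $\varepsilon>2$ and put
$$m(t)=\int_I(\gamma_1T_1+b\gamma_2T_2)\,dx\ge0.$$
Take the inner product of (1) with the constant pair $(\gamma_1,b\gamma_2)$. The diffusion terms vanish. Since the matrix in (9) is symmetric, we obtain

$$m'=\frac{\sigma(\varepsilon-2)}2\int_I(\varepsilon T_1^4+T_2^4)+\frac{\lambda\varepsilon}2\int_I(T_1-T_2)+r\int_Iq\big(\beta_1(T_1)+b\beta_2(T_2)\big).$$

The right side is continuous in $t$, so $m$ is $C^1$. The last term is nonnegative. Since $T\ge0$, Jensen's inequality gives constants $c,C>0$ with
$$m'\ge2cm^4-C\lambda m .$$

Suppose that $c\,m(t_0)^3>C\lambda$ at some time $t_0<t^*$. From then on $m$ increases and $m'\ge cm^4$, that is, $(m^{-3})'\le-3c$. Hence
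$$t^*\le t_0+\frac1{3c\,m(t_0)^3}<\infty .$$
Taking $t_0=0$ proves the first claim.

If $\lambda=0$, the condition is just $m(t_0)>0$. So every nonnegative solution blows up unless it vanishes identically. The zero function is not a solution when $rq\beta_2(0)\not\equiv0$. This proves the second claim and completes the proof of the Theorem. ∎

## 5. Two consequences of the method

The theorems of [1] do not cover $\varepsilon=2$. Remark 2.3 there informally places this value on the blow-up side. In fact there is no finite-time blow-up.

**Proposition 4.** *If $\varepsilon=2$, then $t^*=\infty$ for every $T^0\in V_+$.*

*Proof.* By (10), $F(w\xi)\le Cw\xi$ for $w\ge1$. So $Me^{Ct}\xi$ is a supersolution for every $M\ge1$. Fix $t_0\in(0,t^*)$ and choose $M\ge 1$ with $T(t_0)\le M\xi$. Lemma 3 gives $0\le T\le Me^{Ct}\xi$ on $[t_0,t^*)$. If $t^*$ were finite, (6) with $j=0$ would bound $\|T(t)\|_V$ near $t^*$, contradicting Lemma 2. ∎

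We also recover the existence of the warmest and coldest equilibria [1, Section 5.1], and show that they enclose the attractor. The argument is the standard monotone one; compare [10].

**Proposition 5.** *In the setting of (b), there are stationary solutions $E^-,E^+\in K\cap D(A)$ such that $E^-\le f\le E^+$ for all $f\in K$. Every nonnegative stationary solution lies in $K$. Every stationary solution, of any sign, is at most $E^+$.*

*Proof.* The constants $0$ and $w_0\xi$ are a subsolution and a supersolution. So $S(h)0\ge0$ and $S(h)(w_0\xi)\le w_0\xi$ for $h\ge0$. By Lemma 3, $S(t)$ preserves order. Hence $S(t)0$ is nondecreasing in $t$ and $S(t)(w_0\xi)$ is nonincreasing.

Both orbits are bounded and monotone, so they converge in $H$, to limits $E^-$ and $E^+$. They converge in $V$ too, because they lie in the compact set $K_1$ for $t\ge1$. By continuity, $E^\pm$ are fixed by every $S(h)$. By Lemma 2, they belong to $D(A)$ and solve $LE+F(E)=0$. Any nonnegative stationary solution lies in every $K_t$, and hence in $K$.

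Letting $t\to\infty$ in (11) shows that $0\le g\le w_0\xi$ for all $g\in K$. Since $K=S(t)K$, each $f\in K$ satisfies $S(t)0\le f\le S(t)(w_0\xi)$ for all $t$. Thus $E^-\le f\le E^+$.

Finally, the proof of (11) did not use the sign of $T^0$. So any stationary solution $E$ satisfies $E\le w_0\xi$. Lemma 3 gives $E\le S(t)(w_0\xi)$ for all $t$, and therefore $E\le E^+$. ∎

**Remark.** The solutions are also classical, meaning that they lie in $C^1((0,t^*);H)\cap C((0,t^*);D(A))$. As in [1], this is the standard regularity theorem for semilinear equations [8, Proposition 7.1.10]. It applies because $L$ is self-adjoint and nonpositive with form domain $V$, and $F$ is Lipschitz in $t$ and satisfies (5). This fact was not used above.
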